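# Kinetic Sobolev spaces via maximal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Auscher and Niebel that the Kolmogorov differential operator is an isomorphism from the homogeneous kinetic Sobolev spaces onto their source spaces. On each dyadic frequency block we factor the Kolmogorov semigroup into a smooth multiplier, which decays exponentially in time, and a small bounded perturbation of free transport. The $L^p$ estimate then follows from the Euclidean Fefferman–Stein maximal inequality, and the trace estimates from Schur's test. Uniqueness is reduced to Gronwall's lemma in every dimension. The proof also removes the restriction $\beta\le1$ on the order of the diffusion.

## 1. Introduction

Let $d\ge1$ and $\beta>0$. The basic model of a kinetic equation with diffusion in velocity is the Kolmogorov equation
$$(\partial_t+v\cdot\nabla_x)f+(-\Delta_v)^\beta f=S\qquad\text{on }\Omega=\mathbb R_t\times\mathbb R^d_x\times\mathbb R^d_v. \tag{1.1}$$
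Auscher and Niebel [2] attached to it a scale of kinetic Sobolev spaces. The space $\dot{\mathcal L}^\gamma$ consists of those $f\in L^p_{t,x}\dot H^{\gamma,p}_v$ whose transport derivative lies in a source space $\dot Z^\gamma$. Their main theorem [2, Theorem 7.1] states that the operator in (1.1) is an isomorphism from $\dot{\mathcal L}^\gamma$ onto $\dot Z^\gamma$, and likewise for two smaller pairs of spaces, when $\beta\le 1$ and
$$1<p<\infty,\qquad 0\le\gamma\le2\beta,\qquad \gamma<\mathsf K/p,\qquad\text{where }\mathsf K=2\beta+(2\beta+2)d .$$
Three things have to be shown.

1. The operator given by the fundamental solution maps $\dot Z^\gamma$ into a space $\dot Y^\gamma$ that records regularity in $(x,v)$ and continuity in $t$.
2. This operator produces distributional solutions.
3. Solutions in $L^p_{t,x}\dot H^{\gamma,p}_v$ are unique.

The **first point** is the bulk of [2]. There, kernel estimates are derived from density bounds for Lévy processes, and Hörmander's condition is checked for a kinetic quasi-distance. The Coifman–Weiss theorem is then combined with the $L^2$ theory of [3]. Traces need a separate argument, which uses the Wiener–Lévy theorem.

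We replace all of this by one factorisation. At frequency $2^j$, we cut the symbol $|\xi|^{2\beta}$ at $|\xi|\simeq\delta2^j$. The outer part is smooth and provides the decay in time. The inner part contains the singularity, but it is pointwise dominated by $\delta^{2\beta}2^{2\beta j}$ times the maximal function in $v$. We attach it to the transport operator and absorb it by taking $\delta$ small. Beyond the standard Littlewood–Paley theory on which the spaces are built, the only substantial outside result is the Fefferman–Stein inequality on Euclidean space.

The **second point** is a passage to the limit. For the **third point**, we localise in frequency along characteristics. The localised solution vanishes in the distant past, by an argument from [2], and Gronwall's lemma carries this through the singularity of the symbol. This avoids the separate analysis that [2] needs for $d=1$.

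For every $\beta>0$ we obtain

- the bound $\dot Z^\gamma\to\dot Y^\gamma$ for all $\gamma\in\mathbb R$ (Theorem 5.1),
- the isomorphism theorem and the resulting embeddings (Theorem 6.1 and Corollary 6.2),
- uniqueness for all $\gamma<2\beta+d/p$ (Lemma 6.4),
- well-posedness of the Cauchy problem (Theorem 7.1).

Non-integer $\beta>1$ was left open in [2]. Section 2 contains the definitions, and Sections 3 and 4 contain the core of the argument. No result of [2] is used.

Let us describe the related work. For $\gamma=2\beta$ and non-local diffusion, the $L^p$ estimate is due to Chen and Zhang [6] and to Huang, Menozzi and Priola [11]. Dong and Yastrzhembskiy [7] gave a kernel-free proof for $\beta=1$, and traces of strong solutions were identified in [13]. Sharp transfer of regularity goes back to Bouchut [4]. Two recent proofs of such inequalities are Auscher's [1], in $L^2$, and Niebel's [12], for $\beta=\gamma=1$. The latter already uses vector-valued maximal inequalities, on the kinetic group. Neither treats the isomorphism theorem.

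Estimating the kinetic semigroup on anisotropic dyadic blocks, and tracking which blocks interact under transport, is the method of Hao, Wu and Zhang [9] for Schauder estimates. Our cut of the symbol is a Fourier analogue of the classical separation of small and large jumps, which is used in [2, 6]. The step we have not seen elsewhere is the absorption in Lemma 3.2.

**Notation.** We fix $\beta>0$ and $p\in(1,\infty)$ and omit them from the names of the spaces. Implicit constants may depend on $d,\beta,p,\gamma$. We write
$$T=\partial_t+v\cdot\nabla_x,\qquad D_v=(-\Delta_v)^{1/2},\qquad \lambda_j=2^{2\beta j},\qquad s=\gamma-2\beta/p,$$
and $\|(h_j)\|_{p,2}=\|(\sum_j|h_j|^2)^{1/2}\|_{L^p}$. A hat denotes the Fourier transform in $(x,v)$, with dual variables $(\varphi,\xi)$, and $m(D)$ is the multiplier with symbol $m$. Free transport and the kinetic shift are
$$G_\tau g(x,v)=g(x-\tau v,v),\qquad \Gamma f(t,x,v)=f(t,x+tv,v).$$
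Thus $\widehat{G_\tau g}(\varphi,\xi)=\hat g(\varphi,\xi+\tau\varphi)$ and $\Gamma T=\partial_t\Gamma$.

## 2. Function spaces and the Kolmogorov semigroup

### 2.1. The spaces

We use the spaces of [2]. The facts recalled in this subsection are standard Littlewood–Paley theory; see [15, Chapters 5 and 10] and [5].

Fix a radial $\chi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le1$. Put $\psi_j(\xi)=\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$ and $P_j=\psi_j(D)$. The space $\dot E^\gamma=L^p_{t,x}\dot H^{\gamma,p}_v$ consists of the $f\in\mathcal S'(\Omega)$ such that $\|f\|_{\dot E^\gamma}=\|(2^{j\gamma}P_jf)\|_{p,2}<\infty$ and
$$\partial_v^\alpha f=\sum_{j\in\mathbb Z}\partial_v^\alpha P_jf\quad\text{in }\mathcal S'(\Omega)\qquad\text{whenever }|\alpha|>\gamma-d/p. \tag{2.1}$$
For $\gamma<d/p$ this is a Banach space continuously embedded in $\mathcal S'(\Omega)$, and $\dot E^0=L^p$. For $\sigma>\gamma-d/p$, the series $D_v^\sigma f=\sum_jD_v^\sigma P_jf$ converges in $\mathcal S'(\Omega)$ to an element of $\dot E^{\gamma-\sigma}$ with norm comparable to $\|f\|_{\dot E^\gamma}$. This gives the meaning of $(-\Delta_v)^\beta f$ in (1.1).

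Next let $\rho(\varphi,\xi)=|\varphi|^{1/(2\beta+1)}+|\xi|$. Fix $\theta\in C_c^\infty(\{1/2<\rho<2\})$, even in each variable, such that the functions $\theta_j(\varphi,\xi)=\theta(2^{-(2\beta+1)j}\varphi,2^{-j}\xi)$ sum to $1$ off the origin. With $\Delta_j=\theta_j(D)$, the anisotropic Sobolev and Besov spaces on $\mathbb R^{2d}$ have the norms
$$\|g\|_{\dot X^\gamma}=\|(2^{j\gamma}\Delta_jg)\|_{p,2},\qquad \|g\|_{\dot B^\gamma}=\Big(\sum_j2^{j\gamma p}\|\Delta_jg\|_p^p\Big)^{1/p}.$$
For $\gamma<(2\beta+2)d/p$ one requires $g=\sum_j\Delta_jg$ in $\mathcal S'$ and obtains Banach spaces continuously embedded in $\mathcal S'$. For the other $\gamma$ one works modulo polynomials. We have $\dot X^0=L^p$. Set
$$\dot Z^\gamma=L^p_t\dot X^{\gamma-2\beta}+L^1_t\dot B^{s},\qquad \dot Y^\gamma=L^p_t\dot X^\gamma\cap C_0(\mathbb R;\dot B^{s}).$$
If $\gamma<\mathsf K/p$, that is $s<(2\beta+2)d/p$, both are Banach spaces continuously embedded in $\mathcal S'(\Omega)$. A subscript $+$ denotes restriction to $t>0$.

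Let $\mathcal C$ be the class of $g$ with $\hat g\in C_c^\infty((\mathbb R^d\setminus\{0\})^2)$, and $\mathcal S_K$ the class of $S$ with $\hat S\in C_c^\infty(\mathbb R\times(\mathbb R^d\setminus\{0\})^2)$. Then $\mathcal C$ is dense in $\dot B^\gamma$, and $\mathcal S_K$ is dense in $L^p_t\dot X^\gamma$, $L^1_t\dot B^\gamma$ and $\dot Y^\gamma$. To see this, truncate the Littlewood–Paley series, after which all norms are Lebesgue norms. Then remove neighbourhoods of $\{\varphi=0\}$ and $\{\xi=0\}$ from the spectrum, mollify the Fourier transform, and cut off and mollify in $t$. The procedure does not depend on the space, so an element of two of these spaces can be approximated in both at once. For $\gamma\le0$, the class $\mathcal S_K$ is also dense in $\dot E^\gamma=D_v^{-\gamma}L^p$.

The kinetic Sobolev spaces $\dot{\mathcal F}^\gamma$, $\dot{\mathcal G}^\gamma$, $\dot{\mathcal L}^\gamma$ are
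$$\{f\in\dot E^\gamma:\ Tf\in A\},\quad\text{with seminorm }\|f\|_{\dot E^\gamma}+\|Tf\|_A, \tag{2.2}$$
where $A=\dot E^{\gamma-2\beta}$, $L^p_t\dot X^{\gamma-2\beta}$, $\dot Z^\gamma$, respectively.

**Remark 2.1 (Polynomials).** Let $\mathcal N^\gamma$ be the space of polynomials $P$ on $\Omega$ with $TP=0$ and degree at most $\gamma-d/p$ in $v$. It is $\{0\}$ if $\gamma<d/p$. Otherwise its elements, for instance the constants, have zero seminorm and solve the homogeneous equation, so any isomorphism statement must discard them. We take the spaces (2.2) modulo $\mathcal N^\gamma$.

In [2] they are discarded by the convention that an element of zero seminorm has coefficients in $L^p_{t,x}$; see Step 2 of the proof of Lemma 7.13 there. No non-zero polynomial has this property. Under that convention, the polynomials in Section 6 below are zero and no quotient is needed.

### 2.2. Maximal functions

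The Fefferman–Stein inequality [8] states that the Hardy–Littlewood maximal operator $M$ on $\mathbb R^n$ satisfies $\|(Mh_j)\|_{p,2}\le C_{n,p}\|(h_j)\|_{p,2}$ for $1<p<\infty$. Let $M_x$ and $M_v$ be the maximal operators in $x$ and in $v$, and put
$$M_Th(t)=\sup_{r>0}\frac1r\int_0^rG_\tau|h(t-\tau)|\,d\tau .$$
The shift $\Gamma$ preserves measure and conjugates $M_T$ to the one-sided maximal operator in $t$. By Fubini's theorem there is therefore $C_1=C_1(d,p)\ge1$ such that, on $\Omega$,
$$\|(Mh_j)\|_{p,2}\le C_1\|(h_j)\|_{p,2},\qquad M\in\{M_x,M_v,M_T\}. \tag{2.3}$$
Convolution with a radially non-increasing function $k\ge0$ is pointwise bounded by $\|k\|_1M$ [14, Chapter III, §2]. In the same way,
$$\mu\int_0^\infty e^{-\mu\tau}G_\tau|h(t-\tau)|\,d\tau\le M_Th(t),\qquad\mu>0. \tag{2.4}$$

**Lemma 2.2.** *For $\sigma,r>0$, the convolution kernel of the multiplier $|\xi|^\sigma\chi(\xi/r)$ on $\mathbb R^d$ has a radially non-increasing majorant of integral $C_{\sigma,d}\,r^\sigma$.*

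*Proof.* By dilation we may take $r=1$. With $n(\xi)=|\xi|^\sigma\psi_0(\xi)\in C_c^\infty$, the symbol equals $\sum_{l\le0}2^{l\sigma}n(2^{-l}\xi)$. Its kernel is thus bounded by $C\sum_{l\le0}2^{l\sigma}2^{ld}(1+2^l|v|)^{-d-1}$. ∎

**Lemma 2.3.** *We have $\dot E^\gamma\hookrightarrow L^p_t\dot X^\gamma$ if $\gamma\le0$, and $\dot Y^\gamma\hookrightarrow\dot E^\gamma$ if $0\le\gamma<\mathsf K/p$. The same holds with $L^p_{t,v}\dot H_x^{\gamma/(2\beta+1),p}$ in place of $\dot E^\gamma$.*

*Proof.* Let $f\in\mathcal S_K$ and $\sigma\ge0$. Since $|\xi|\le2^{j+1}$ on the support of $\theta_j$, Lemma 2.2 gives $|D_v^\sigma\Delta_jf|\lesssim2^{j\sigma}M_v\Delta_jf$. By (2.3),
$$\|D_v^\sigma f\|_{L^p_t\dot X^{-\sigma}}\lesssim\|f\|_p,\qquad \|D_v^\sigma f\|_p\lesssim\|f\|_{L^p_t\dot X^\sigma}.$$
The first inequality, with $\sigma=-\gamma$, gives the first embedding by density.

For the second, let $f_n\in\mathcal S_K$ tend to $f$ in $\dot Y^\gamma$, hence in $\mathcal S'$. By the second inequality, $(2^{j\gamma}P_jf_n)_j$ converges in $L^p(\ell^2)$, necessarily to $(2^{j\gamma}P_jf)_j$. For $|\alpha|>\gamma-d/p$, the sequence $\partial_v^\alpha f_n$ then converges in the Banach space $\dot E^{\gamma-|\alpha|}$, which gives (2.1) for $f$.

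For the variable $x$, use $|\varphi|\le2^{(2\beta+1)(j+1)}$ instead. ∎

### 2.3. The Kolmogorov operators

For $g\in\mathcal C$, $S\in\mathcal S_K$ and $\tau\ge0$, define
$$\widehat{\mathcal R_\tau g}(\varphi,\xi)=\exp\Big(-\int_0^\tau|\xi+r\varphi|^{2\beta}dr\Big)\hat g(\varphi,\xi+\tau\varphi),\qquad \mathcal K^+S(t)=\int_0^\infty\mathcal R_\tau S(t-\tau)\,d\tau .$$
For $f=\mathcal K^+S$ we have
$$\widehat{\Gamma f}(t,\varphi,\xi)=\int_{-\infty}^t\exp\Big(-\int_u^t|\xi-r\varphi|^{2\beta}dr\Big)\widehat{\Gamma S}(u,\varphi,\xi)\,du .$$
This function is bounded, is compactly supported in $(\varphi,\xi)$, and satisfies $(\partial_t+|\xi-t\varphi|^{2\beta})\widehat{\Gamma f}=\widehat{\Gamma S}$. So $f$ solves (1.1). Likewise $\mathcal R_tg$ solves the homogeneous equation for $t>0$.

The reflection $Jf(t,x,v)=f(-t,-x,v)$ preserves all our spaces on $\Omega$ and turns $T$ into $-T$. The backward operator is $\mathcal K^-=J\mathcal K^+J$. We therefore give all proofs for the sign $+$ only.

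## 3. Estimates on a dyadic block

### 3.1. Factorisation of the semigroup

The function $I(\varphi,\xi)=\int_0^1|\xi+r\varphi|^{2\beta}dr$ is continuous, homogeneous of degree $2\beta$, and positive off the origin. Hence
$$\int_0^\tau|\xi+r\varphi|^{2\beta}dr=\tau I(\tau\varphi,\xi)\gtrsim\tau(\tau|\varphi|+|\xi|)^{2\beta}.$$
Using this for $\tau\ge1$, we find $c=c(d,\beta)>0$ such that
$$\int_0^\tau|\xi+r\varphi|^{2\beta}dr\ge5c(\tau-1)\qquad\text{for all }\tau\ge0,\ (\varphi,\xi)\in\operatorname{supp}\theta. \tag{3.1}$$

For $\delta>0$, split the symbol of the diffusion as
$$|\xi|^{2\beta}=a_j(\xi)+b_j(\xi),\qquad b_j(\xi)=|\xi|^{2\beta}\chi\big(\xi/(2^j\delta)\big).$$
Let $Q_j$ be convolution in $v$ with the absolute value of the kernel of $b_j(D)$. Lemma 2.2 provides $C_0=C_0(d,\beta)$ such that
$$|b_j(D)g|\le Q_j|g|\le C_0\delta^{2\beta}\lambda_jM_vg,\qquad\|Q_j\|_{L^p\to L^p}\le C_0\delta^{2\beta}\lambda_j. \tag{3.2}$$
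The constants $c,C_0,C_1$ do not depend on $\delta$. We fix $\delta$ so small that
$$(2\delta)^{2\beta}\le c,\qquad C_0C_1^2\delta^{2\beta}\le c. \tag{3.3}$$
The splitting gives the factorisation
$$\Delta_j\mathcal R_\tau=m^j_\tau(D)\,W^j_\tau, \tag{3.4}$$
where
$$m^j_\tau(\varphi,\xi)=\theta_j(\varphi,\xi)\,e^{-\int_0^\tau a_j(\xi+r\varphi)dr},\qquad \widehat{W^j_\tau g}(\varphi,\xi)=e^{-\int_0^\tau b_j(\xi+r\varphi)dr}\,\hat g(\varphi,\xi+\tau\varphi).$$

### 3.2. The smooth factor

Let $\omega(x,v)=(1+|x|)^{-d-1}(1+|v|)^{-d-1}$ and $\omega_j(x,v)=2^{(2\beta+2)dj}\omega(2^{(2\beta+1)j}x,2^jv)$. Then $\|\omega_j\|_1=\|\omega\|_1$ and $\omega_j*|g|\lesssim M_xM_vg$.

**Lemma 3.1.** *For $j\in\mathbb Z$, $\tau\ge0$ and $g\in L^p(\mathbb R^{2d})$, we have $|m^j_\tau(D)g|\lesssim e^{-3c\lambda_j\tau}\,\omega_j*|g|$.*

*Proof.* Since $m^j_\tau(2^{(2\beta+1)j}\varphi,2^j\xi)=m^0_{\lambda_j\tau}(\varphi,\xi)$, we may take $j=0$. We have $0\le b_0\le(2\delta)^{2\beta}\le c$, so (3.1) gives
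$$\int_0^\tau a_0(\xi+r\varphi)\,dr\ge4c\tau-5c\qquad\text{on }\operatorname{supp}\theta .$$
The function $a_0$ is smooth, and each of its derivatives has at most polynomial growth. On $\operatorname{supp}\theta$, each $(\varphi,\xi)$-derivative of the integral is therefore bounded by a constant times a power of $1+\tau$. It follows that
$$|\partial^\alpha_{\varphi,\xi}m^0_\tau|\lesssim_\alpha(1+\tau)^{N_\alpha}e^{-4c\tau}\lesssim_\alpha e^{-3c\tau}.$$
As $m^0_\tau$ is supported in a fixed compact set, $2d+2$ integrations by parts bound its kernel by $Ce^{-3c\tau}\omega$. ∎

### 3.3. The transport factor

**Lemma 3.2.** *The operators $W^j_\tau$ are strongly continuous in $\tau$ on $L^p(\mathbb R^{2d})$, with norm at most $e^{c\lambda_j\tau}$. Moreover, for a finite family $h_j\in L^p(\Omega)$, the functions*
$$F_j(t)=\lambda_j\int_0^\infty e^{-2c\lambda_j\tau}\,|W^j_\tau h_j(t-\tau)|\,d\tau$$
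*satisfy $\|(F_j)\|_{p,2}\lesssim\|(h_j)\|_{p,2}$.*

*Proof.* The operator $G_rb_j(D)G_{-r}$ has symbol $b_j(\xi+r\varphi)$. Hence
$$W^j_\tau=\exp\Big(-\int_0^\tau G_rb_j(D)G_{-r}\,dr\Big)G_\tau .$$
Since $(G_r)$ is a strongly continuous group of isometries, the first claim follows from (3.2) and (3.3). It implies $\|F_j\|_p\le c^{-1}\|h_j\|_p$, so $\|(F_j)\|_{p,2}$ is finite.

Integrating the $u$-derivative of $\exp(-\int_u^\tau b_j(\xi+r\varphi)dr)$ over $(0,\tau)$ gives Duhamel's formula
$$W^j_\tau=G_\tau-\int_0^\tau G_u\,b_j(D)\,W^j_{\tau-u}\,du .$$
Apply it to $h_j(t-\tau)$, take absolute values, and integrate against $\lambda_je^{-2c\lambda_j\tau}d\tau$. Substituting $\tau=u+r$ in the double integral, we get
$$F_j(t)\le\int_0^\infty e^{-2c\lambda_ju}\,G_u\big(\lambda_j|h_j|+Q_jF_j\big)(t-u)\,du .$$
By (2.4) and (3.2), almost everywhere,
$$F_j\le\frac1{2c}M_Th_j+\frac{C_0\delta^{2\beta}}{2c}M_TM_vF_j .$$
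Now (2.3) and (3.3) yield
$$\|(F_j)\|_{p,2}\le\frac{C_1}{2c}\|(h_j)\|_{p,2}+\frac12\|(F_j)\|_{p,2},$$
and we absorb the last term. ∎

The constant in Lemma 3.1 depends on $\delta$, but it plays no part in this absorption.

### 3.4. Interaction of two blocks

**Proposition 3.3.** *For $N\ge0$, $j,k\in\mathbb Z$, $\tau\ge0$ and $g\in\mathcal C$,*
$$|\Delta_j\mathcal R_\tau\Delta_kg|\lesssim_N2^{-N|j-k|}e^{-2c\lambda_j\tau}\,\omega_j*|W^j_\tau\Delta_kg|, \tag{3.5}$$
$$\|\Delta_j\mathcal R_\tau\Delta_kg\|_p\lesssim_N2^{-N|j-k|}e^{-c\lambda_j\tau}\|\Delta_kg\|_p. \tag{3.6}$$

*Proof.* Suppose $\Delta_j\mathcal R_\tau\Delta_kg\ne0$. Then there is $(\varphi,\xi)\in\operatorname{supp}\theta_j$ with $(\varphi,\xi+\tau\varphi)\in\operatorname{supp}\theta_k$. The values of $\rho$ at these two points differ by at most $\tau|\varphi|$. With $l=\min(j,k)$ we have $|\varphi|\le2^{(2\beta+1)(l+1)}$, and so
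$$2^{\max(j,k)-1}\le2^{l+1}+\tau\,2^{(2\beta+1)(l+1)} .$$
Thus $2^{|j-k|}\lesssim1+\lambda_j\tau$, which gives $e^{-c\lambda_j\tau}\lesssim_N2^{-N|j-k|}$. Together with (3.4) and Lemma 3.1, this proves (3.5). Taking $L^p$ norms and using $\|W^j_\tau\|_{L^p\to L^p}\le e^{c\lambda_j\tau}$ proves (3.6). ∎

## 4. The $L^p$ estimate

The next theorem is equivalent to the $L^p$ boundedness of the singular integral operator in [2, Theorem 2.13].

**Theorem 4.1.** *For $\gamma\in\mathbb R$ and $S\in\mathcal S_K$, we have $\|\mathcal K^\pm S\|_{L^p_t\dot X^\gamma}\lesssim\|S\|_{L^p_t\dot X^{\gamma-2\beta}}$.*

*Proof.* For $l\in\mathbb Z$, put $h^l_j=2^{(j+l)(\gamma-2\beta)}\Delta_{j+l}S$. For each $l$ this is a finite family, and $\|(h^l_j)_j\|_{p,2}=\|S\|_{L^p_t\dot X^{\gamma-2\beta}}$. Let $(F^l_j)_j$ be the family associated with it in Lemma 3.2.

Write $S=\sum_l\Delta_{j+l}S$ and apply (3.5) with $N=|\gamma-2\beta|+1$. Since $2^{j\gamma}\Delta_{j+l}S=2^{-l(\gamma-2\beta)}\lambda_jh_j^l$, we obtain
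$$2^{j\gamma}|\Delta_j\mathcal K^+S|\lesssim\sum_l2^{-|l|}\,\omega_j*F^l_j\lesssim\sum_l2^{-|l|}M_xM_vF^l_j .$$
By Minkowski's inequality, (2.3) and Lemma 3.2,
$$\|\mathcal K^+S\|_{L^p_t\dot X^\gamma}\lesssim\sum_l2^{-|l|}\|(F^l_j)_j\|_{p,2}\lesssim\|S\|_{L^p_t\dot X^{\gamma-2\beta}}.\qquad∎$$

## 5. Temporal traces

The remaining estimates use only the scalar bound (3.6).

**Theorem 5.1 (Boundedness).** *For every $\gamma\in\mathbb R$, the operators $\mathcal K^\pm$ extend boundedly from $\dot Z^\gamma$ to $\dot Y^\gamma$. The map $g\mapsto(\mathcal R_tg)_{t\ge0}$ extends boundedly from $\dot B^s$ to $\dot Y^\gamma_+$.*

*Proof.* For $g\in\mathcal C$ and $\sigma\in\mathbb R$, summing (3.6) over $k$ with $N=|\sigma|+1$ gives
$$2^{j\sigma}\|\Delta_j\mathcal R_\tau g\|_p\lesssim e^{-c\lambda_j\tau}[g]_{j,\sigma},\qquad[g]_{j,\sigma}:=\sum_k2^{-|j-k|}2^{k\sigma}\|\Delta_kg\|_p. \tag{5.1}$$
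Note that $\|([g]_{j,\sigma})_j\|_{\ell^p}\lesssim\|g\|_{\dot B^\sigma}$ and $\sup_j[g]_{j,\sigma}\lesssim\|g\|_{\dot X^\sigma}$.

For $1<q<\infty$, the kernel $(\lambda_j\tau)^{1/q}e^{-c\lambda_j\tau}$ has uniformly bounded sums in $j$ and uniformly bounded integrals against $d\tau/\tau$. By Schur's test,
$$H_q:(y_j)\mapsto\sum_j\lambda_j^{1/q}e^{-c\lambda_j\tau}y_j\quad\text{is bounded from }\ell^q(\mathbb Z)\text{ to }L^q((0,\infty),d\tau). \tag{5.2}$$

**Step 1: initial data.** By (5.1), $\sup_\tau\|\mathcal R_\tau g\|_{\dot B^s}\lesssim\|g\|_{\dot B^s}$. Each $\Delta_j\mathcal R_\tau g$ is continuous in $\tau$ with values in $L^p$, by (3.4). Dominated convergence in $j$ then shows that $\tau\mapsto\mathcal R_\tau g$ belongs to $C_0([0,\infty);\dot B^s)$. Since $2^{j\gamma}=\lambda_j^{1/p}2^{js}$, we also have
$$\|\mathcal R_\tau g\|_{\dot X^\gamma}\le\sum_j2^{j\gamma}\|\Delta_j\mathcal R_\tau g\|_p\lesssim\sum_j\lambda_j^{1/p}e^{-c\lambda_j\tau}[g]_{j,s}.$$
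By (5.2) with $q=p$, we conclude that $\|\mathcal R_\cdot g\|_{\dot Y^\gamma_+}\lesssim\|g\|_{\dot B^s}$.

**Step 2: sources in $L^1_t\dot B^s$.** Let $S\in\mathcal S_K$ and write $\mathcal K^+S(t)=\int_{-\infty}^t\mathcal R_{t-u}S(u)\,du$. By Step 1 and dominated convergence, $\mathcal K^+S\in C_0(\mathbb R;\dot B^s)$. By Step 1 and Minkowski's inequality, $\|\mathcal K^+S\|_{\dot Y^\gamma}\lesssim\|S\|_{L^1_t\dot B^s}$.

**Step 3: sources in $L^p_t\dot X^{\gamma-2\beta}$.** We have $2^{js}=\lambda_j^{1/p'}2^{j(\gamma-2\beta)}$, so (5.1) with $\sigma=\gamma-2\beta$ gives
$$2^{js}\|\Delta_j\mathcal K^+S(t)\|_p\lesssim\int_0^\infty\lambda_j^{1/p'}e^{-c\lambda_j\tau}\|S(t-\tau)\|_{\dot X^{\gamma-2\beta}}\,d\tau .$$
The right-hand side is the adjoint of $H_{p'}$ applied to $\tau\mapsto\|S(t-\tau)\|_{\dot X^{\gamma-2\beta}}$. Hence $\sup_t\|\mathcal K^+S(t)\|_{\dot B^s}\lesssim\|S\|_{L^p_t\dot X^{\gamma-2\beta}}$. Together with Theorem 4.1, this bounds the full $\dot Y^\gamma$ norm.

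We now extend by density. The extensions of $\mathcal K^+$ to the two summands of $\dot Z^\gamma$ agree on their intersection, by simultaneous approximation. They therefore define a bounded operator on the sum. ∎

## 6. The isomorphism theorem

Put $\Lambda^\pm=\pm T+(-\Delta_v)^\beta$.

**Theorem 6.1 (Isomorphism).** *Let $\beta>0$, $p\in(1,\infty)$ and $\gamma\in[0,2\beta]$ with $\gamma<\mathsf K/p$. Then $\Lambda^\pm$ is an isomorphism*

- *from $\dot{\mathcal L}^\gamma$ onto $\dot Z^\gamma$,*
- *from $\dot{\mathcal G}^\gamma$ onto $L^p_t\dot X^{\gamma-2\beta}$,*
- *from $\dot{\mathcal F}^\gamma$ onto $L^p_{t,x}\dot H^{\gamma-2\beta,p}_v$,*

*with inverse $\mathcal K^\pm$. In particular, if $A$ is one of these three targets and $f$ belongs to the corresponding kinetic space, then $f-\mathcal K^\pm\Lambda^\pm f\in\mathcal N^\gamma$ and*
$$\|\Lambda^\pm f\|_A\simeq\|f\|_{L^p_{t,x}\dot H^{\gamma,p}_v}+\|Tf\|_A .$$

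*Proof.* We use Lemmas 6.3 and 6.4, proved below. Since $\gamma\le2\beta$, Lemma 2.3 gives $\dot E^{\gamma-2\beta}\hookrightarrow A\hookrightarrow\dot Z^\gamma$. So $D_v^{2\beta}$ is bounded from $\dot E^\gamma$ to $A$, and $\Lambda^+$ is bounded from the kinetic space to $A$.

Let $S\in A$ and $f=\mathcal K^+S$. Theorem 5.1 and Lemma 2.3 give $f\in\dot E^\gamma$ and $\|f\|_{\dot E^\gamma}\lesssim\|S\|_A$. By Lemma 6.3, $Tf=S-D_v^{2\beta}f$, so $\|Tf\|_A\lesssim\|S\|_A$. Thus $\mathcal K^+$ is a bounded right inverse.

Finally, if $f$ is in the kinetic space, then $f-\mathcal K^+\Lambda^+f\in\dot E^\gamma$ solves the homogeneous equation. By Lemma 6.4 it belongs to $\mathcal N^\gamma$. ∎

### 6.1. Consequences

**Corollary 6.2 (Embeddings).** *In the range of Theorem 6.1, every element of $\dot{\mathcal L}^\gamma$ has a representative $f\in C_0(\mathbb R;\dot B^s)$, and with $\kappa=\mathsf K/(\mathsf K-\gamma p)$,*
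$$\|f\|_{L^p_{t,v}\dot H_x^{\gamma/(2\beta+1),p}}+\sup_t\|f(t)\|_{\dot B^s}+\|f\|_{L^{p\kappa}(\Omega)}\lesssim\|D_v^\gamma f\|_p+\|Tf\|_{\dot Z^\gamma}.$$

*Proof.* Take the representative $f=\mathcal K^+\Lambda^+f\in\dot Y^\gamma$. Theorem 5.1 and Lemma 2.3 bound the first two terms, and the third if $\gamma=0$.

For $\gamma>0$ we use Hedberg's argument [10], as does [2]. Let $F=(\sum_j|2^{j\gamma}\Delta_jf|^2)^{1/2}$ and $L=\sup_t\|f(t)\|_{\dot B^s}$. Bernstein's inequality gives $|\Delta_jf|\lesssim2^{j(\mathsf K/p-\gamma)}L$. Therefore
$$|f|\lesssim\sum_j\min\big(2^{-j\gamma}F,\ 2^{j(\mathsf K/p-\gamma)}L\big)\lesssim F^{1/\kappa}L^{1-1/\kappa},$$
and it remains to take the $L^{p\kappa}$ norm. ∎

### 6.2. The Kolmogorov operators produce solutions

**Lemma 6.3.** *If $0\le\gamma\le2\beta$, $\gamma<\mathsf K/p$ and $S\in\dot Z^\gamma$, then $\Lambda^\pm\mathcal K^\pm S=S$ in $\mathcal S'(\Omega)$.*

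*Proof.* Let $S_n\in\mathcal S_K$ tend to $S$ in $\dot Z^\gamma$, hence in $\mathcal S'$. Then $f_n=\mathcal K^+S_n$ tends to $f=\mathcal K^+S$ in $\dot Y^\gamma$, hence in $\mathcal S'$ and in $\dot E^\gamma$. So $Tf_n\to Tf$ in $\mathcal S'$, and $D_v^{2\beta}f_n\to D_v^{2\beta}f$ in $\dot E^{\gamma-2\beta}\hookrightarrow\mathcal S'$. The identity $\Lambda^+f_n=S_n$ from Section 2.3 passes to the limit. ∎

### 6.3. Uniqueness

**Lemma 6.4.** *Let $-\infty<\gamma<2\beta+d/p$. If $f\in\dot E^\gamma$ satisfies $\Lambda^\pm f=0$ in the sense of distributions, then $f\in\mathcal N^\gamma$. In particular, $f=0$ if $\gamma<d/p$.*

*Proof.* Let $\zeta\in C_c^\infty((\mathbb R^d\setminus\{0\})\times\mathbb R^d)$ and set $U=\zeta(D)\Gamma f$. With $n_j(\xi)=|\xi|^{2\beta}\psi_j(\xi)$, the equation becomes
$$\partial_tU=-\sum_jU_j\quad\text{in }\mathcal S'(\Omega),\qquad U_j:=\zeta(D)\Gamma n_j(D)f=\Gamma n_j(D)\Gamma^{-1}U. \tag{6.1}$$
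The last identity holds because $\Gamma n_j(D)\Gamma^{-1}$ is the multiplier with symbol $n_j(\xi-t\varphi)$, which commutes with $\zeta(D)$.

**Step 1: $U$ vanishes in the distant past.** This step follows [2]. Choose a bounded open set $V\supset\operatorname{supp}\zeta$ and $t_0\in\mathbb R$ such that $|\xi-t\varphi|\ge1$ on $O=(-\infty,t_0)\times V$. The function
$$\Phi(t,\varphi,\xi)=-\int_t^{t_0}|\xi-r\varphi|^{2\beta}dr$$
is smooth on $O$, its derivatives grow at most polynomially in $t$, and $\Phi\le t-t_0$.

On $O$, equation (6.1) reads $\partial_t(e^\Phi\hat U)=0$. Hence, for $w\in C_c^\infty(O)$, the number $\langle\hat U,e^\Phi w(\cdot+R,\cdot)\rangle$ does not depend on $R\ge0$. As $R\to\infty$, the test function $e^\Phi w(\cdot+R,\cdot)$ tends to $0$ in $\mathcal S(\Omega)$. Since $\hat U$ is tempered, the number is zero. Thus $U=0$ for $t<t_0$.

**Step 2: $U$ vanishes for all times.** Fix $t_1>t_0$. Since $\xi-t\varphi$ is bounded on $[t_0-1,t_1]\times\operatorname{supp}\zeta$, there is $j_1$ such that $U_j=0$ on this time interval for $j>j_1$. We bound $U_j$ in two ways, using its two expressions in (6.1).

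Take $\eta=\eta(\varphi)\in C_c^\infty(\mathbb R^d)$ with $\eta\zeta=\zeta$. Then $\eta(D)$ commutes with $\Gamma$. Both $\Gamma$ and $\zeta(D)$ are bounded on $L^\infty_{x,v}$, uniformly in $t$, so Bernstein's inequality gives
$$\|U_j\|_{L^p_tL^\infty_{x,v}}\lesssim_\zeta\|\eta(D)n_j(D)f\|_{L^p_tL^\infty_{x,v}}\lesssim_\zeta2^{j(2\beta+d/p)}\|P_jf\|_p\le2^{j(2\beta+d/p-\gamma)}\|f\|_{\dot E^\gamma}.$$
This is summable over $j\le j_1$, because $\gamma<2\beta+d/p$. By Step 1,
$$U(t)=-\int_{t_0}^t\sum_{j\le j_1}U_j(r)\,dr\qquad(t_0<t<t_1),$$
and in particular $U$ is a bounded function on this interval.

The kernel of $n_j(D)$ has $L^1$ norm $C\lambda_j$. The second expression for $U_j$ therefore gives $\|U_j(r)\|_\infty\le C\lambda_j\|U(r)\|_\infty$, and so
$$\|U(t)\|_\infty\lesssim\lambda_{j_1}\int_{t_0}^t\|U(r)\|_\infty\,dr .$$
By Gronwall's lemma, $U=0$ for $t<t_1$. As $t_1$ was arbitrary, $U=0$.

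**Step 3: conclusion.** Since $\zeta$ was arbitrary, $\widehat{\Gamma f}$ is supported in $\{\varphi=0\}$. The same then holds for $\hat f$ and $\widehat{P_jf}$, so $f$ and $P_jf$ are polynomials in $x$ with distributions in $(t,v)$ as coefficients. Since $P_jf\in L^p(\Omega)$, we get $P_jf=0$ for all $j$.

Consequently $D_v^{2\beta}f=0$ and $Tf=0$, that is, $f(t,x,v)=q(x-tv,v)$ for a distribution $q$. Setting $t=0$ shows that $q$ is a polynomial in $x$ and, by (2.1), that $\partial_v^\alpha q=0$ for $|\alpha|>\gamma-d/p$. So $q$ and $f$ are polynomials, and (2.1) shows that $f\in\mathcal N^\gamma$. ∎

## 7. The Cauchy problem

The same arguments give [2, Theorem 8.6] for all $\beta>0$.

**Theorem 7.1.** *In the range of Theorem 6.1, let $S\in\dot Z^\gamma_+$ and $g\in\dot B^s$. There is exactly one $f\in\dot E^\gamma_+$ such that $\Lambda^+f=S$ for $t>0$ and $f(t)\to g$ in $\mathcal D'(\mathbb R^{2d})$ as $t\to0^+$. If $\tilde S$ is the extension of $S$ by zero, then*
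$$f(t)=\mathcal R_tg+\mathcal K^+\tilde S(t),\qquad\|f\|_{\dot Y^\gamma_+}\lesssim\|g\|_{\dot B^s}+\|S\|_{\dot Z^\gamma_+}.$$

*Proof.* Define $f$ by the formula. The estimate is Theorem 5.1. Approximate $g$ by elements of $\mathcal C$, and $\tilde S$ by elements of $\mathcal S_K$ supported in $t>0$. The corresponding solutions converge in $\dot Y^\gamma_+$. Thus $f(0)=g$, and the equation passes to the limit as in Lemma 6.3.

Now let $f$ be a solution with zero data. By Lemma 2.3, $h=D_v^{2\beta}f$ belongs to $L^p((0,\infty);\dot X^{\gamma-2\beta})$. The equation and the initial condition give
$$\Gamma f(t)=-\int_0^t\Gamma h(r)\,dr .$$
This identity replaces Step 1 in the proof of Lemma 6.4, with $t_0=0$. Steps 2 and 3 then give $P_jf=0$ for $t>0$ and all $j$. Hence $h=0$, and so $f=0$. ∎
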